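\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\def\R{\mathbb R}
\def\RR{\mathcal R}
\def\A{\mathcal A}
\def\V{\mathcal V}
\def\E{\mathcal E}
\def\X{\mathcal X}
\def\ac{\mathcal{AC}}
\def\de{\delta}
\def\e{\varepsilon}
\def\k{\kappa}
\def\l{\lambda}
\def\s{\sigma}
\def\om{\omega}
\def\pa{\partial}
\def\OO{{\rm O}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title[Stability and rigidity of diffused balls]{Stability and rigidity of diffused balls:\\ a direct proof of the Maggi--Restrepo theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Maggi and Restrepo on the Euclidean isoperimetric problem for the Allen--Cahn energy. Uniqueness of minimizers, quadratic stability uniformly in the width of the interface, and Alexandrov-type rigidity all follow from one elementary inequality for radial functions. A non-radial competitor is handled by taking its maximum and its minimum with the minimizer.
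\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}
Let $n\ge2$, let $W$ be a double-well potential on $[0,1]$, and put
\[
\Phi(t)=\int_0^t\sqrt W\,,\qquad V(t)=\Phi(t)^{n/(n-1)}\,.
\]
For $\s>0$, the Allen--Cahn energy and the volume of $u\in H^1(\R^n;[0,1])$ are
\[
\ac_\s(u)=\int_{\R^n}\s\,|\nabla u|^2+\frac{W(u)}\s\,,\qquad \V(u)=\int_{\R^n}V(u)\,.
\]
Maggi and Restrepo \cite{MR} introduced the diffused isoperimetric problem
\[
\Psi(\s,m)=\inf\big\{\ac_\s(u):u\in H^1(\R^n;[0,1])\,,\ \V(u)=m\big\}\,,\qquad m>0\,,
\]
whose Euler--Lagrange equation is
\begin{equation}\label{EL}
-2\,\s^2\,\Delta u=\s\,\l\,V'(u)-W'(u)\qquad\mbox{on $\R^n$}\,.
\end{equation}
They proved that, when $\s$ is small compared with $m^{1/n}$, its minimizers behave like balls in two respects. They obey a quadratic stability inequality whose constant does not depend on $\s$, and they are the only decaying critical points with $\s\l$ small and positive. These results underlie the study of the diffused volume-preserving mean curvature flow in \cite{BMR}.

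\medskip

The purpose of this paper is to prove the whole of \cite[Theorem 1.1]{MR} by a much shorter argument. Besides textbook material we use three classical results, stated in Section \ref{section classical}: the P\'olya--Szeg\H{o} inequality, the quantitative isoperimetric inequality for sets, and the Gidas--Ni--Nirenberg theorem. All three are also used in \cite{MR}. No result of \cite{MR} is assumed.

\subsection{Statement of the main theorem}
Our setting is that of \cite{MR}.

\medskip

\noindent{\bf The potential:} $W\in C^{2,1}[0,1]$ has non-degenerate wells at $0$ and $1$, and is normalized:
\begin{equation}\label{W}
W=W'=0\ \mbox{ and }\ W''>0\ \mbox{ on $\{0,1\}$}\,,\qquad W>0\ \mbox{ on $(0,1)$}\,,\qquad\int_0^1\sqrt W=1\,.
\end{equation}
(The vanishing of $W'$ at the wells is implicit in \cite{MR}; see Appendix A.3 there.) We write $w=\sqrt W=\Phi'$.

\medskip

\noindent{\bf Radial functions:} $\RR_0$ and $\RR_0^*$ are the classes of non-increasing and of strictly decreasing functions of $r=|x|$. A prime on a radial function means $d/dr$. We set $T_{x_0}u=u(\cdot-x_0)$ and $\mu_u(t)=|\{u>t\}|$, and $u^*$ is the radial decreasing rearrangement of $u$. The ball $B_R$ is centered at the origin, $\om_n=|B_1|$, and $P$ denotes perimeter. Integrals with no domain and no differential are over $\R^n$.

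\medskip

\noindent{\bf Constants:} A positive constant is \emph{universal} if it depends only on $n$ and $W$. The letters $c$ and $C$, which may change from line to line, and the constants hidden in $\OO(\cdot)$ are universal unless we say otherwise.

\begin{theorem}[Main theorem]\label{thm main}
Let $n\ge2$ and assume \eqref{W}. There are universal constants $\e_0$, $\nu_0$ and $C$ for which the following statements hold, where $\X=\{(\s,m):0<\s<\e_0\,m^{1/n}\}$.

\medskip

\noindent{\bf (i):} For $(\s,m)\in\X$, the minimizers of $\Psi(\s,m)$ are exactly the translations of one function $u_{\s,m}\in\RR_0^*\cap C^2(\R^n;(0,1))$. This function solves \eqref{EL} with $\l=\Lambda(\s,m)>0$.

\medskip

\noindent{\bf (ii):} $\Psi$ is continuous on $\X$. On $((\s/\e_0)^n,\infty)$ the function $\Psi(\s,\cdot)$ is strictly increasing, strictly concave and of class $C^1$, and its derivative is $\Lambda(\s,\cdot)$, which is thus continuous and strictly decreasing. On $(0,\e_0\,m^{1/n})$ the function $\Psi(\cdot,m)$ is strictly increasing. With $\e=\s/m^{1/n}$,
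\begin{align}\label{exp Psi}
m^{(1-n)/n}\,\Psi(\s,m)&=2\,n\,\om_n^{1/n}+2\,n\,(n-1)\,\om_n^{2/n}\,\k_0\,\e+\OO(\e^2)\,,\\
\label{exp Lambda}
m^{1/n}\,\Lambda(\s,m)&=2\,(n-1)\,\om_n^{1/n}+\OO(\e)\,,
\end{align}
where $\k_0=\int_\R\big(V'(\eta)\,\eta'+W(\eta)\big)\,s\,ds$, and $\eta$ solves $\eta'=-\sqrt{W(\eta)}$, $\eta(0)=1/2$.

\medskip

\noindent{\bf (iii)--uniform stability:} If $(\s,m)\in\X$, $u\in H^1(\R^n;[0,1])$ and $\V(u)=m$, then for some $x_0\in\R^n$
\begin{equation}\label{stab}
\int\big|\Phi(u)-\Phi(T_{x_0}u_{\s,m})\big|^{n/(n-1)}\le\int\big|V(u)-V(T_{x_0}u_{\s,m})\big|\le C\,m\,\sqrt{\frac{\ac_\s(u)}{\Psi(\s,m)}-1}\,.
\end{equation}

\medskip

\noindent{\bf (iv)--rigidity:} Let $u\in C^2(\R^n;[0,1])$ be a non-zero solution of \eqref{EL} which tends to $0$ at infinity, with $\s>0$ and $0<\s\,\l<\nu_0$. Then $u=T_{x_0}u_{\s,m}$ and $\l=\Lambda(\s,m)$ for some $x_0\in\R^n$ and some $m$ with $(\s,m)\in\X$.
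\end{theorem}

The first inequality in \eqref{stab} is just $|a-b|^p\le|a^p-b^p|$ for $a,b\ge0$ and $p\ge1$. The estimate in \cite{MR} concerns the leftmost term, so \eqref{stab} is slightly stronger.

\subsection{The method}
We work with $\s=1$ and large volume, and write $\A=\ac_1$ and $\Psi_1=\Psi(1,\cdot)$. If $u(x)=\tilde u(x/\s)$, then
\begin{equation}\label{scaling}
\ac_\s(u)=\s^{n-1}\A(\tilde u)\,,\qquad\V(u)=\s^n\,\V(\tilde u)\,,\qquad\mbox{so that}\qquad\Psi(\s,m)=\s^{n-1}\,\Psi_1(m/\s^n)\,.
\end{equation}
Moreover, $u$ solves \eqref{EL} if and only if $U=\tilde u$ solves
\begin{equation}\label{EL1}
2\,\Delta U=W'(U)-\nu\,V'(U)\qquad\mbox{on $\R^n$}\,,
\end{equation}
with $\nu=\s\,\l$. We call a non-zero solution $U\in\RR_0\cap C^2(\R^n;[0,1])$ of \eqref{EL1} which tends to $0$ at infinity a \emph{droplet} with multiplier $\nu$. A droplet with small multiplier turns out to be close to $1_{B_R}$, where $R$ is of order $1/\nu$.

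\medskip

The central estimate is Theorem \ref{thm radial}. With $J=\A-\nu\,\V$, it reads
\begin{equation}\label{key intro}
c\,\Big(\int|V(v)-V(U)|\Big)^2\le R^{n-1}\,\big(J(v)-J(U)\big)+C\,\Theta^2\,.
\end{equation}
Here $v\in\RR_0$ is subject only to a rough bound on its energy and volume. The number $\Theta$ measures the offset between the two interfaces: it can be either $|\V(v)-\V(U)|$, or $|\mu_v(\tau)-\mu_U(\tau)|$ for a \emph{single} level $\tau$. The proof consists in completing a square and solving a linear first order ODE. The droplet is not assumed to be a minimizer, and $v$ is not assumed to be uniformly close to $U$.

\medskip

With $\Theta=0$, \eqref{key intro} shows that $U$ is the only radial decreasing minimizer of its volume. This is the substance of both uniqueness and rigidity. With the first choice of $\Theta$, it gives the differentiability of $\Psi_1$. The second choice gives stability. Given any competitor $u$, we use the quantitative isoperimetric inequality to center one level set of $u$, and we apply \eqref{key intro} to the rearrangements of $\max\{u,U\}$ and $\min\{u,U\}$. The difference of their volumes is exactly $\int|V(u)-V(U)|$, so the other level sets never have to be centered.

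\subsection{Relation to earlier work}
To our knowledge, the only earlier proof of Theorem \ref{thm main} is the one in \cite{MR}. There, concentration-compactness is used both for existence and for the coercivity of the radial second variation. Coercivity yields a local estimate, which is made global by the selection principle of \cite{CL}. General competitors are reduced to radial ones by the reflection method of \cite{FMP,CFMP}. The equality case of the P\'olya--Szeg\H{o} inequality \cite{BZ} gives the symmetry of minimizers, and rigidity rests on the uniqueness theorem of \cite{PS}. None of these steps is needed here.

\medskip

Several of our ingredients are borrowed. Existence follows from the radial compactness argument of \cite{St,BL}; that minimizers exist for all $\s$ and $m$ is already in \cite[Appendix A]{MNR}. From \cite[Section 6.1]{MR} we keep the proof of concavity by dilations, and the idea of computing $\pa\Psi/\pa\s$ from the radial first integral. Large droplets of the double-power equation are analyzed in \cite{LRN}, through ODE uniqueness and non-degeneracy. Identity \eqref{square} is a relative form of the Modica--Mortola completion of squares \cite{MM}, close in spirit to the relative energies of \cite{FLS}. Quantitative isoperimetric inequalities are applied to level sets of phase fields in \cite{CCELM,GWW}, as well as in \cite{MR}. Passing to maxima and minima is a standard way of comparing minimizers; see, e.g., \cite{ACC}. What we believe to be new is \eqref{key intro}, and its combination with this last device as a substitute for the reflection method.

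\subsection{Organization of the paper}
Section \ref{section existence} proves existence, and Section \ref{section resolution} describes droplets with small multiplier. Inequality \eqref{key intro} is proved in Section \ref{section radial}, and uniform stability in Section \ref{section stability}. Section \ref{section final} treats the function $\Psi$ and the rigidity statement. The appendix contains the elementary bounds on the potentials. It also fixes a universal constant $\de_0$ and the interval $I=[\de_0,1-\de_0]$, which are used throughout.

\section{Existence of radial decreasing minimizers}\label{section existence}
We first record what the equation says about an arbitrary droplet.

\begin{lemma}\label{lemma first integral}
If $U$ is a droplet with multiplier $\nu\in\R$, then $0<U<1$, $U'<0$ on $(0,\infty)$, and $\nu>0$. The function $\E=(U')^2-W(U)+\nu\,V(U)$ satisfies
\begin{equation}\label{first integral}
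\E(r)=2\,(n-1)\int_r^\infty\frac{U'(s)^2}s\,ds\le\nu\,,\qquad\mbox{and}\qquad\big|(U')^2-W(U)\big|\le\nu\,.
\end{equation}
If $U\in H^1(\R^n)$, then
\begin{equation}\label{pohozaev}
n\,\nu\,\V(U)=(n-2)\int|\nabla U|^2+n\int W(U)\,.
\end{equation}
\end{lemma}

\begin{proof}
The function $W'-\nu V'$ is Lipschitz and vanishes at $0$ and $1$, so $0<U<1$ by the strong maximum principle. If $U'(r_0)=0$ with $r_0>0$, then $U''(r_0)=0$ because $U'\le0$. Thus $U(r_0)$ is a zero of $W'-\nu V'$, and ODE uniqueness makes $U$ constant, which is impossible.

By \eqref{EL1}, $\E'=-2(n-1)(U')^2/r$. Being decreasing and bounded below, $\E$ has a limit at infinity. This is also the limit of $(U')^2$, hence it is $0$. We obtain the formula for $\E$, and
\[
0<\E\le\E(0)=\nu\,V(U(0))-W(U(0))\,.
\]
Hence $\nu>0$, and both $\E$ and $\nu V(U)$ take values in $[0,\nu]$. This proves \eqref{first integral}. Finally, Fubini's theorem gives $\int\E=\frac{2(n-1)}n\int|\nabla U|^2$, which is \eqref{pohozaev}.
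\end{proof}

\begin{theorem}\label{thm existence}
For every $m>0$, $\Psi_1(m)$ has a minimizer in $\RR_0$, and every such minimizer is a droplet. If $m\ge1$, then $\Psi_1(m)\le C\,m^{(n-1)/n}$, and the multiplier is at most $C\,m^{-1/n}$.
\end{theorem}

\begin{proof}
{\it Step one}: We construct a minimizer. The function $\min\{1,(\rho-|x|)_+\}$ has energy at most $C\rho^{n-1}$, and has volume $m$ for some $\rho\le1+(m/\om_n)^{1/n}$. This gives the bound on $\Psi_1$.

By the P\'olya--Szeg\H{o} inequality there is a minimizing sequence $\{v_j\}_j$ in $\RR_0$. It is bounded in $H^1(\R^n)$, since $t^2\le C(W+V)$. By monotonicity, $v_j(x)\le C(m)\,|x|^{-n/2}$, and so, by \eqref{potentials},
\[
V(v_j)\le C(m)\,\min\big\{1,|x|^{-n^2/(n-1)}\big\}\in L^1(\R^n)\,.
\]
A subsequence converges to some $U\in\RR_0$, weakly in $H^1$ and almost everywhere. Then $\V(U)=m$ by dominated convergence, and $U$ is a minimizer by lower semicontinuity.

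\medskip

\noindent{\it Step two}: We derive the equation. Extend $W$ and $V$ so that they are constant on $(-\infty,0]$ and on $[1,\infty)$. The extensions are $C^{1,1}$, so $\A$ and $\V$ are $C^1$ functionals on $H^1(\R^n)$. Truncation to $[0,1]$ preserves $\V$ and does not increase $\A$. Therefore any minimizer $U\in\RR_0$ of $\Psi_1(m)$ minimizes $\A$ among all $H^1$ functions of volume $m$. Also $V'(U)\not\equiv0$, since a non-zero $H^1$ function cannot take only the values $0$ and $1$. The Lagrange multiplier rule gives \eqref{EL1}, and $U\in C^2(\R^n)$ by elliptic regularity. Thus $U$ is a droplet, and $\nu\,m\le\Psi_1(m)$ by \eqref{pohozaev}.
\end{proof}

\section{Resolution of droplets}\label{section resolution}
No minimality is assumed in this section. Since $(\Phi(\eta))'=-W(\eta)$, and $\eta$ tends to its limits exponentially fast, an integration by parts gives
\begin{equation}\label{kappa}
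\k_0=\int_\R(\Phi-V)(\eta)\,ds=\int_0^1\frac{\Phi-V}w\,dt>0\,.
\end{equation}

\begin{theorem}\label{thm resolution}
There is a universal constant $\nu_1$ such that every droplet $U$ with multiplier $\nu\le\nu_1$ takes the value $1-\de_0$ at some $R\ge c/\nu\ge1$, which we call its radius. Moreover,
\begin{gather}\label{decay}
|U-1_{B_R}|+|U'|\le C\,e^{-c|r-R|}\,,\\
\label{size}
\A(U)+|\V(U)-\om_nR^n|\le C\,R^{n-1}\,,\\
\label{nu}
\nu=2\,(n-1)\,R^{-1}+\OO(R^{-2})\,,\\
\label{discrepancy}
\int|\nabla U|^2-W(U)=2\,n\,(n-1)\,\om_n\,\k_0\,R^{n-2}+\OO(R^{n-3})\,.
\end{gather}
\end{theorem}

\begin{proof}
{\it Step one}: We prove \eqref{decay}, \eqref{size} and $R\ge c/\nu$. On $[0,1-\de_0]$ we have $V\le CW$ by \eqref{jump}. As $\E>0$, for $\nu_1$ small we get
\[
(U')^2\ge W(U)-\nu\,V(U)\ge c\,U^2\qquad\mbox{wherever $U\le1-\de_0$}\,.
\]
Since $U'(0)=0$, this forces $U(0)>1-\de_0$. So $R$ is well defined, and $U\le(1-\de_0)\,e^{-c(r-R)}$ for $r\ge R$. In particular $U(R)-U(R+1)\ge c$. By \eqref{first integral} and the Cauchy--Schwarz inequality, $\nu\ge\E(R)\ge c/(R+1)$. Thus $R\ge c/\nu\ge1$ if $\nu_1$ is small.

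In $B_R$, \eqref{EL1} and \eqref{wells} give $\Delta(1-U)\ge c\,(1-U)$. The function
\[
y(x)=\exp\Big(\beta\sqrt{1+|x|^2}-\beta\sqrt{1+R^2}\Big)\,,\qquad\beta>0\,,
\]
equals $1$ on $\pa B_R$ and satisfies $\Delta y\le(\beta^2+n\beta)\,y$. For a small universal $\beta$, the maximum principle yields $1-U\le y\le C\,e^{-\beta(R-r)}$ in $B_R$. Consequently $|\Delta U|\le C\,U(1-U)\le C\,e^{-c|r-R|}$ on $\R^n$, and the interior gradient estimate on unit balls completes the proof of \eqref{decay}. Integrating \eqref{decay} we obtain \eqref{size}.

\medskip

\noindent{\it Step two}: We prove \eqref{nu}. Let $\OO_k$ stand for any function of $r$ bounded by $C\,R^{-k}e^{-c|r-R|}$. Integrating from $0$ if $r\le R$, and from $\infty$ if $r\ge R$, we see that
\begin{equation}\label{principle}
f'=\OO_k\,,\quad f(\infty)=0\,,\quad|f(0)|\le C\,e^{-cR}\qquad\mbox{imply}\qquad f=\OO_k\qquad(k=1,2)\,.
\end{equation}
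We shall apply this to
\[
Q=(U')^2-W(U)=\E-\nu\,V(U)\,,\qquad F=Q-\nu\,(\Phi-V)(U)=\E-\nu\,\Phi(U)\,.
\]
By \eqref{decay} and $U'(0)=0$, both functions satisfy the conditions in \eqref{principle} at $0$ and at $\infty$.

Since $\Delta U$ is bounded, $|U'|\le C\,r$. Using this for $r\le R/2$, together with \eqref{decay}, we find $(U')^2/r=\OO_1$, that is, $\E'=\OO_1$. Hence $\nu\,V(U(0))=\E(0)+W(U(0))\le C/R$, and so $\nu\le C/R$. It follows that $Q'=\OO_1$, and then $Q=\OO_1$. Because $|Q|=\big||U'|-w(U)\big|\,\big(|U'|+w(U)\big)$, we deduce that
\begin{equation}\label{equipartition}
(U')^2=w(U)\,|U'|+\OO_1\,,\qquad W(U)=w(U)\,|U'|+\OO_1\,.
\end{equation}
Next, $(U')^2/r-(U')^2/R=\big((U')^2/r\big)\,(R-r)/R=\OO_2$. Therefore
\[
F'=-2\,(n-1)\,\frac{(U')^2}r+\nu\,w(U)\,|U'|=\Big(\nu-\frac{2\,(n-1)}R\Big)\,w(U)\,|U'|+\OO_2\,.
\]
We integrate this over $(0,\infty)$. As $\int_0^\infty w(U)|U'|\,dr=\Phi(U(0))\ge c$ and $|F(0)|\le Ce^{-cR}$, we obtain \eqref{nu}. In turn, \eqref{nu} gives $F'=\OO_2$, so that $F=\OO_2$.

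\medskip

\noindent{\it Step three}: We prove \eqref{discrepancy}. Recall from \eqref{potentials} that $(\Phi-V)/W$ is bounded. By \eqref{equipartition} and \eqref{kappa},
\[
\int_0^\infty(\Phi-V)(U)\,dr=\int_0^{U(0)}\frac{\Phi-V}w\,dt+\OO(R^{-1})=\k_0+\OO(R^{-1})\,.
\]
Since $(\Phi-V)(U)=\OO_0$, it follows that $\int(\Phi-V)(U)=n\,\om_n\,\k_0\,R^{n-1}+\OO(R^{n-2})$. Now integrate $Q=\nu\,(\Phi-V)(U)+\OO_2$ over $\R^n$ and use \eqref{nu}.
\end{proof}

\section{Stability among radial decreasing functions}\label{section radial}
We come to the central estimate.

\begin{theorem}\label{thm radial}
For every $M\ge1$ there are $\nu_M\in(0,\nu_1]$ and $C_M>0$, depending on $n$, $W$ and $M$, with the following property. Let $U$ be a droplet with multiplier $\nu\le\nu_M$ and radius $R$, let $J=\A-\nu\,\V$, and let $v\in H^1(\R^n;[0,1])\cap\RR_0$ satisfy
\begin{equation}\label{rough}
\int W(v)+|\V(v)-\V(U)|\le M\,R^{n-1}\,.
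\end{equation}
If either $\Theta=|\V(v)-\V(U)|$, or $\Theta=|\mu_v(\tau)-\mu_U(\tau)|$ for some $\tau\in I$, then
\begin{equation}\label{key}
\frac1{C_M}\,\Big(\int|V(v)-V(U)|\Big)^2\le R^{n-1}\,\big(J(v)-J(U)\big)+C_M\,\Theta^2\,.
\end{equation}
\end{theorem}

\begin{proof}
In this proof $c$ and $C$ may depend on $M$, and $\|\cdot\|$ is the norm of $L^2(\R^n)$. Since $1/R\le C\nu$, we can make $R$ as large as we wish by decreasing $\nu_M$. We set
\[
h=v-U\,,\qquad g=h'+w(v)-w(U)\,.
\]
Note that $v$ is locally absolutely continuous on $(0,\infty)$.

\medskip

\noindent{\it Step one}: We locate the transition layer of $v$. For $\tau\in I$, \eqref{jump} gives $|\mu_v(\tau)-\V(v)|\le C\int W(v)$. Thus $|\mu_v(\tau)-\om_nR^n|\le CR^{n-1}$ by \eqref{rough} and \eqref{size}, and the same holds for $U$. Hence the radii $r_v(\tau)$ and $r_U(\tau)$ of the balls $\{v>\tau\}$ and $\{U>\tau\}$ lie in
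\[
K=[R-L,R+L]\,,\qquad L=L(n,W,M)\,.
\]
We may assume $R\ge2L$. In particular,
\begin{equation}\label{phases}
v,\,U\ge1-\de_0\quad\mbox{on $(0,R-L)$}\,,\qquad v,\,U\le\de_0\quad\mbox{on $(R+L,\infty)$}\,.
\end{equation}

\medskip

\noindent{\it Step two}: We prove that
\begin{equation}\label{gap}
J(v)-J(U)\ge c\,\|g\|^2-C\,\sqrt\nu\,\|h\|^2\,.
\end{equation}
For $f\in\{W,V,\Phi,w\}$ let $[f]=f(v)-f(U)-f'(U)\,h$. These four functions are $C^{1,1}$, so $|[f]|\le C\,h^2$. Testing \eqref{EL1} with $h$ we find
\begin{equation}\label{taylor}
J(v)-J(U)=\int(h')^2+[W]-\nu\,[V]\,.
\end{equation}
From $W=w^2$ and $\Phi'=w$ we compute
\[
[W]=\big(w(v)-w(U)\big)^2+2\,w(U)\,[w]\,,\qquad\frac d{dr}[\Phi]=\big(w(v)-w(U)\big)\,h'+U'\,[w]\,,
\]
and therefore
\begin{equation}\label{square}
(h')^2+[W]=g^2-2\,\frac d{dr}[\Phi]+2\,\big(U'+w(U)\big)\,[w]\,.
\end{equation}
By \eqref{first integral} and $U'\le0$, we have $|U'+w(U)|\le\sqrt\nu$.

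Let $\chi=\min\{1,2r/R\}$, so that $0\le(\chi\,r^{n-1})'\le2\,n\,r^{n-1}/R$. We multiply \eqref{square} by $\chi\,r^{n-1}$ and integrate by parts on $(0,\infty)$. There are no boundary terms, because $h$ is bounded and belongs to $H^1(\R^n)$. The result is
\[
\int\chi\,\big((h')^2+[W]\big)\ge\int\chi\,g^2-C\,\Big(\frac1R+\sqrt\nu\Big)\,\|h\|^2\,.
\]
Where $\chi<1$ we have $[W]\ge c\,h^2$, by \eqref{phases} and \eqref{wells}. As $g^2\le C((h')^2+h^2)$, this gives
\[
\int(1-\chi)\,\big((h')^2+[W]\big)\ge c\int(1-\chi)\,g^2\,.
\]
Adding the last two inequalities and using \eqref{taylor}, we obtain \eqref{gap}.

\medskip

\noindent{\it Step three}: We recover $h$ from $g$ and from its value at one point. By the definition of $g$,
\[
h'+a\,h=g\,,\qquad\mbox{where}\quad a=\int_0^1w'(U+t\,h)\,dt\,.
\]
Here $|a|\le C$, and by \eqref{phases} and \eqref{wells}, $a\le-c$ to the left of $K$ and $a\ge c$ to the right of $K$. Given $r_0\in K$, we thus have $h=h(r_0)\,\zeta+h_1$, with
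\[
\zeta(r)=e^{-\int_{r_0}^ra}\,,\qquad h_1(r)=\int_{r_0}^re^{-\int_s^ra}\,g(s)\,ds\,.
\]
If $s$ lies between $r_0$ and $r$, the signs of $a$ give $e^{-\int_s^ra}\le C\,e^{-c|r-s|}$. For such $s$ we also have $(r/s)^{(n-1)/2}\le e^{(n-1)|r-s|/R}$, since either $r\le s$ or $s\ge R/2$. So, for $R$ large,
\[
r^{(n-1)/2}\,|h_1(r)|\le C\int_0^\infty e^{-c|r-s|}\,s^{(n-1)/2}\,|g(s)|\,ds\,.
\]
Young's convolution inequality yields $\|h_1\|\le C\,\|g\|$. Since $\|\zeta\|^2\le C\,R^{n-1}$, we conclude that
\begin{equation}\label{poincare}
\|h\|^2\le C\,\|g\|^2+C\,R^{n-1}\,h(r_0)^2\,.
\end{equation}

\medskip

\noindent{\it Step four}: We estimate $h(r_0)$ and conclude. Write $V(v)-V(U)=b\,h$, where $b=\int_0^1V'(U+th)\,dt\ge0$. On $K$ we have $b\le C$. Outside $K$ we have $b\le2\max\{w(v),w(U)\}$, because $V'\le2w$ and $w$ is monotone near each well. Hence, by \eqref{rough} and \eqref{size},
\begin{equation}\label{b}
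\|b\|^2\le C\,R^{n-1}\,.
\end{equation}

If $\Theta=|\mu_v(\tau)-\mu_U(\tau)|$, take $r_0=r_v(\tau)$. Then $v(r_0)=\tau=U(r_U(\tau))$, and since $|U'|\le C$,
\[
|h(r_0)|\le C\,|r_U(\tau)-r_v(\tau)|\le C\,R^{1-n}\,\Theta\,.
\]

If $\Theta=|\V(v)-\V(U)|=|\int b\,h|$, take $r_0=R$. The set $\{r:U(r)\in I\}$ is a subinterval of $K$ of length at least $c$, on which $b\ge c$ and $\zeta\ge c$. Thus $\int b\,\zeta\ge c\,R^{n-1}$, and
\[
c\,R^{n-1}\,|h(r_0)|\le\Big|\int b\,(h-h_1)\Big|\le\Theta+C\,R^{(n-1)/2}\,\|g\|\,.
\]

In both cases \eqref{poincare} becomes $\|g\|^2\ge c\,\|h\|^2-C\,R^{1-n}\,\Theta^2$. Inserting this in \eqref{gap} and taking $\nu_M$ small, we get
\[
c\,\|h\|^2\le J(v)-J(U)+C\,R^{1-n}\,\Theta^2\,.
\]
Since $\int|V(v)-V(U)|\le\|b\|\,\|h\|$, \eqref{key} follows from \eqref{b}.
\end{proof}

\begin{corollary}\label{cor unique}
There is a universal constant $\nu_2\le\nu_1$ such that every droplet $U$ with multiplier $\nu\le\nu_2$ is the unique minimizer of $\Psi_1(\V(U))$ in $\RR_0$.
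\end{corollary}

\begin{proof}
Minimizers in $\RR_0$ exist by Theorem \ref{thm existence}; let $v$ be one. Then $\A(v)\le\A(U)\le CR^{n-1}$ and $\V(v)=\V(U)$. So \eqref{rough} holds with a universal $M$, and $J(v)\le J(U)$. Inequality \eqref{key} with $\Theta=0$ gives $v=U$.
\end{proof}

By Theorem \ref{thm existence} and Corollary \ref{cor unique}, there is a universal $m_0\ge1$ such that, for $m>m_0$, $\Psi_1(m)$ has exactly one minimizer $U_m$ in $\RR_0$. Its multiplier $\nu(m)$ is at most $C\,m^{-1/n}$, and by \eqref{size} its radius is
\begin{equation}\label{radius}
R=(m/\om_n)^{1/n}+\OO(1)\,.
\end{equation}
We shall apply Theorem \ref{thm radial} to $U_m$ three more times, always with a universal $M$. Each time we tacitly increase $m_0$ so that $\nu(m)\le\nu_M$.

\section{Proof of the stability inequality}\label{section stability}

\begin{theorem}\label{thm stability}
If $m>m_0$, $u\in H^1(\R^n;[0,1])$ and $\V(u)=m$, then, after a translation of $u$,
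\[
\int|V(u)-V(U_m)|\le C\,m\,\sqrt\de\,,\qquad\mbox{where}\quad\de=\frac{\A(u)}{\Psi_1(m)}-1\,.
\]
\end{theorem}

\begin{proof}
Let $U=U_m$, and let $R$ and $J$ be as in Theorem \ref{thm radial}. By \eqref{radius}, $m$ is comparable to $R^n$. The left-hand side is at most $2m$, so we may assume $\de\le1$. Then $\A(u)\le CR^{n-1}$ and
\begin{equation}\label{deficit}
\A(U)\le\A(u^*)\le\A(u)\le\A(U)+C\,\de\,R^{n-1}\,.
\end{equation}
By \eqref{jump}, $\mu_u(t)=m+\OO(R^{n-1})$ for every $t\in I$.

\medskip

\noindent{\it Step one}: We find $\tau\in I$ such that, after a translation of $u$,
\begin{equation}\label{one level}
\big|\{u>\tau\}\,\triangle\,\{U>\tau\}\big|\le C\,R^n\,\sqrt\de\,.
\end{equation}
The superlevel sets of $u^*$ and $U$ are concentric balls. The layer-cake formula, and Theorem \ref{thm radial} with $v=u^*$ and $\Theta=0$, therefore give
\[
\int_0^1V'(t)\,|\mu_u(t)-\mu_U(t)|\,dt=\int|V(u^*)-V(U)|\le C\,R^{n-1}\sqrt\de\,.
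\]
Let $D(t)=P(\{u>t\})^2-P(\{u^*>t\})^2\ge0$. By the Cauchy--Schwarz inequality, \eqref{PS} and \eqref{deficit},
\[
\Big(\int_I\sqrt D\,dt\Big)^2\le\big(\mu_u(\de_0)-\mu_u(1-\de_0)\big)\,\big(\A(u)-\A(u^*)\big)\le C\,R^{2(n-1)}\,\de\,.
\]
Since $V'\ge c$ on $I$, there is $\tau\in I$ with
\[
\sqrt{D(\tau)}+|\mu_u(\tau)-\mu_U(\tau)|\le C\,R^{n-1}\sqrt\de\,.
\]
As $P(\{u^*>\tau\})\ge c\,R^{n-1}$, it follows that $P(\{u>\tau\})\le(1+C\de)\,P(\{u^*>\tau\})$. By \eqref{FMP} we can translate $u$ so that $|\{u>\tau\}\triangle\{u^*>\tau\}|\le CR^n\sqrt\de$. Together with the bound on $|\mu_u(\tau)-\mu_U(\tau)|$, this proves \eqref{one level}.

\medskip

\noindent{\it Step two}: We pass from one level to all levels. By \eqref{jump} and \eqref{one level},
\[
\int|V(u)-V(U)|\le\big|\{u>\tau\}\triangle\{U>\tau\}\big|+C\int\big(W(u)+W(U)\big)\le C\,R^n\sqrt\de+C\,R^{n-1}\,.
\]
This proves the theorem if $R\sqrt\de\ge1$. Otherwise $\int|V(u)-V(U)|\le CR^{n-1}$, and hence
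\[
v_+=\big(\max\{u,U\}\big)^*\,,\qquad v_-=\big(\min\{u,U\}\big)^*
\]
satisfy \eqref{rough} with a universal $M$. Replacing the pair $(u,U)$ by its maximum and minimum changes neither the sum of the energies nor the sum of the volumes. So, by the P\'olya--Szeg\H{o} inequality,
\[
J(v_+)+J(v_-)-2\,J(U)\le J(u)-J(U)\le C\,\de\,R^{n-1}\,.
\]
Moreover $|\mu_{v_\pm}(\tau)-\mu_U(\tau)|\le CR^n\sqrt\de$ by \eqref{one level}. We write \eqref{key} for $v_+$ and for $v_-$, with $\Theta$ measured at the level $\tau$, and add the two inequalities:
\[
\sum_\pm\Big(\int|V(v_\pm)-V(U)|\Big)^2\le C\,R^{2n}\,\de\,.
\]
This concludes the proof, because
\[
\int|V(u)-V(U)|=\V(v_+)-\V(v_-)\le\sum_\pm\int|V(v_\pm)-V(U)|\,.\qedhere
\]
\end{proof}

\section{The minimal energy and the Alexandrov-type theorem}\label{section final}

\subsection{Dependence on the parameters}
Let $\psi(\e)=\Psi(\e,1)=\e^{n-1}\,\Psi_1(\e^{-n})$.

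\begin{theorem}\label{thm Psi}
On $(m_0,\infty)$ the function $\Psi_1$ is strictly concave and of class $C^1$, with $\Psi_1'(m)=\nu(m)>0$. For $\e^{-n}>m_0$,
\begin{equation}\label{psi prime}
\frac{\nu(\e^{-n})}\e=2\,(n-1)\,\om_n^{1/n}+\OO(\e)\,,\qquad\psi'(\e)=2\,n\,(n-1)\,\om_n^{2/n}\,\k_0+\OO(\e)\,,
\end{equation}
and $\psi(\e)\to2\,n\,\om_n^{1/n}$ as $\e\to0^+$.
\end{theorem}

\begin{proof}
{\it Step one}: We prove concavity and differentiability. By dilation,
\[
\Psi_1(m)=\inf\Big\{m^{(n-2)/n}\int|\nabla v|^2+m\int W(v)\,:\,v\in H^1(\R^n;[0,1])\,,\ \V(v)=1\Big\}\,.
\]
Thus $\Psi_1$ is an infimum of concave functions, and is concave. If $m,m'>m_0$ and $|m'-m|\le1$, then $v=U_{m'}$ and $U=U_m$ satisfy \eqref{rough} with a universal $M$, by Theorem \ref{thm existence}. Inequality \eqref{key} with $\Theta=|m'-m|$ gives
\[
\Psi_1(m')\ge\Psi_1(m)+\nu(m)\,(m'-m)-C\,(m'-m)^2\,.
\]
So $\nu(m)$ is the only supergradient of $\Psi_1$ at $m$. Hence $\Psi_1$ is differentiable with $\Psi_1'=\nu$, and, being concave, it is $C^1$.

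\medskip

\noindent{\it Step two}: We prove strict concavity. Suppose that $\Psi_1$ is affine on an open interval around some $m>m_0$. Let $f(m')$ be the energy of the dilation of $U_m$ with volume $m'$. On that interval $f-\Psi_1$ is concave, non-negative and zero at $m$, hence identically zero. Thus, for some $t\ne1$, $U_m(t\,\cdot)$ is a minimizer with the same multiplier as $U_m$. By \eqref{EL1}, $t^2\Delta U_m=\Delta U_m$. So $U_m$ is harmonic, which is impossible for a droplet.

\medskip

\noindent{\it Step three}: We prove the expansions. Let $m=\e^{-n}$. By step one and \eqref{pohozaev},
\[
\psi'(\e)=\e^{n-2}\,\big((n-1)\,\Psi_1(m)-n\,m\,\nu(m)\big)=\e^{n-2}\int|\nabla U_m|^2-W(U_m)\,.
\]
By \eqref{radius}, $\e R=\om_n^{-1/n}+\OO(\e)$. Hence \eqref{psi prime} follows from \eqref{nu} and \eqref{discrepancy}. The first equality in the last display can be written as $(n-1)\,\psi(\e)=\e\,\psi'(\e)+n\,\nu(m)/\e$, which gives the limit of $\psi$.
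\end{proof}

\subsection{Proof of Theorem \ref{thm main}}
Since $\k_0>0$, by \eqref{psi prime} we can increase $m_0$ a last time so that $\psi'>0$ on $(0,\e_0)$, where $\e_0=m_0^{-1/n}$. For $(\s,m)\in\X$ and $\e=\s/m^{1/n}$ we set
\[
u_{\s,m}(x)=U_{\e^{-n}}(x/\s)\,,\qquad\Lambda(\s,m)=\nu(\e^{-n})/\s\,.
\]

By \eqref{scaling}, statement (iii) is Theorem \ref{thm stability}. Applied to a minimizer, it shows that every minimizer is a translation of $u_{\s,m}$. The rest of (i) is contained in Lemma \ref{lemma first integral} and Theorem \ref{thm existence}.

Statement (ii) follows from Theorem \ref{thm Psi} and from
\[
\Psi(\s,m)=\s^{n-1}\,\Psi_1(m/\s^n)=m^{(n-1)/n}\,\psi(\e)\,.
\]
In particular, \eqref{exp Lambda} is the first formula in \eqref{psi prime}, and \eqref{exp Psi} is obtained by integrating the second one over $(0,\e)$.

Finally, let $u$ be as in (iv). Then $U=u(\s\,\cdot)$ solves \eqref{EL1} with $\nu=\s\l<\nu_0$, and is positive by the strong maximum principle. The function $f=(\nu V'-W')/2$ is $C^{1,\gamma}$ for some $\gamma>0$, with $f(0)=0$ and $f'(0)=-W''(0)/2<0$. By the Gidas--Ni--Nirenberg theorem, $U$ is a droplet after a translation. If $\nu_0\le\nu_2$ is small enough, Theorem \ref{thm resolution} gives $\V(U)\ge c\,R^n\ge c\,\nu_0^{-n}>m_0$. By Corollary \ref{cor unique}, $U=U_{\V(U)}$. The two multipliers agree by \eqref{EL1}, since $V'(U)>0$. This is (iv), with $m=\s^n\,\V(U)$.\qed

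\appendix

\section{Auxiliary facts}

\subsection{The potentials}
By \eqref{W}, $W$ is comparable to $t^2(1-t)^2$. The numerator of
\[
w''=\frac{2\,W\,W''-(W')^2}{4\,W^{3/2}}
\]
vanishes at $0$ and $1$, and has derivative $2WW'''$ almost everywhere. It is therefore bounded by $C\,t^3(1-t)^3$, and so $w\in C^{1,1}[0,1]$. Clearly $w'(0)>0>w'(1)$. We fix a universal $\de_0\in(0,1/4)$ such that
\begin{equation}\label{wells}
W''\ge c\,,\ \ w'\ge c\quad\mbox{on $[0,\de_0]$}\,,\qquad W''\ge c\,,\ \ w'\le-c\quad\mbox{on $[1-\de_0,1]$}\,,
\end{equation}
and we set $I=[\de_0,1-\de_0]$.

Let $p=n/(n-1)\in(1,2]$. The functions $\Phi$ and $1-\Phi$ are comparable to $t^2$ and $(1-t)^2$, respectively. Differentiating $V=\Phi^p$ we find $V'=p\,\Phi^{p-1}w$, $|V''|\le C\,t^{2p-2}$ and $|V'''|\le C\,t^{2p-3}$. Hence $V\in C^{2,\gamma}[0,1]$ for some $\gamma>0$, with $V'(0)=V'(1)=V''(0)=0$. On $(0,1)$ we also have
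\begin{equation}\label{potentials}
0<V'\le2\,w\,,\qquad V\le C\,t^{2p}\,,\qquad t^2\le C\,(W+V)\,,\qquad0<\Phi-V\le C\,W\,.
\end{equation}
Since $V\le C\,t^2$ and $1-V\le C\,(1-t)^2$, while $W\ge c$ on $I$,
\begin{equation}\label{jump}
\big|V(t)-1_{(\tau,1]}(t)\big|\le C\,W(t)\qquad\mbox{for all $t\in[0,1]$ and $\tau\in I$}\,.
\end{equation}

\subsection{Three classical results}\label{section classical}
These are the results quoted in the introduction.

\medskip

\noindent{\bf The P\'olya--Szeg\H{o} inequality} \cite{Ta,BZ}: If $u\in H^1(\R^n;[0,1])$, then $u^*\in H^1(\R^n)$ and
\begin{equation}\label{PS}
\int|\nabla u|^2-\int|\nabla u^*|^2\ge\int_0^{\|u\|_\infty}\frac{P(\{u>t\})^2-P(\{u^*>t\})^2}{-\mu_u'(t)}\,dt\ge0\,,
\end{equation}
where $\mu_u'$ is the almost everywhere derivative of $\mu_u$. This form is what the usual proof provides. Indeed, the coarea formula and the Cauchy--Schwarz inequality on $\{t<u\le t+s\}$ give, as $s\to0^+$ and for almost every $t$,
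\[
P(\{u>t\})^2\le\big(-\mu_u'(t)\big)\,\Big(-\frac d{dt}\int_{\{u>t\}}|\nabla u|^2\Big)\,,
\]
with equality for $u^*$. The integrand in \eqref{PS} is non-negative by the isoperimetric inequality.

\medskip

\noindent{\bf The quantitative isoperimetric inequality} \cite{FMP}: If $E\subset\R^n$ has finite perimeter and $0<|E|<\infty$, then there is a ball $B$ with $|B|=|E|$ and
\begin{equation}\label{FMP}
|E\triangle B|\le C(n)\,|E|\,\sqrt{\frac{P(E)}{P(B)}-1}\,.
\end{equation}

\medskip

\noindent{\bf The Gidas--Ni--Nirenberg theorem} \cite[Theorem 2]{GNN} (see also \cite{LN}): Let $n\ge2$, $\gamma>0$ and $f\in C^{1,\gamma}[0,1]$, with $f(0)=0$ and $f'(0)<0$. If $U\in C^2(\R^n;(0,1])$ solves $\Delta U+f(U)=0$ and tends to $0$ at infinity, then a translation of $U$ belongs to $\RR_0^*$.

\end{document}
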